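\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Der}{\operatorname{Der}(\log S)}
\newcommand{\moduli}{\mathbb{M}^{\bullet}(S)}

\begin{document}

\title[The Saito number of a generic plane curve]{A short proof of the
generic lower bound for the Saito number of a plane curve.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Genzmer, a vector field tangent to a germ of plane curve
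$S$, generic in its topological class, has multiplicity at least about
half that of $S$. We give a short proof of this theorem in its sharp
form. It rests on one inequality, obtained by moving the Puiseux roots
of $S$ and computing a residue. We also give a direct construction of
the moduli space in which genericity is understood.
\end{abstract}

\maketitle

\section*{Introduction.}

Let $S=\{f=0\}$ be a reduced germ of singular curve in $(\CC^2,0)$, and
let $\nu$ denote multiplicity at the origin. The vector fields $X$ such
that $Xf\in(f)$ form the \emph{Saito module} $\Der$. The \emph{Saito
number} of $S$ is
\[
\mathfrak{s}(S)=\min_{X\in\Der}\nu(X).
\]
A vector field is \emph{dicritical} if its homogeneous part of lowest
degree is a multiple of $x\partial_x+y\partial_y$. The curve is \emph{of
radial type} if every $X\in\Der$ of multiplicity $\mathfrak{s}(S)$ is
dicritical. The number $\mathfrak{s}(S)$ is not a topological invariant,
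and its generic value is the starting point of a method for counting the
moduli of $S$.

The moduli of an irreducible curve were studied by Ebey in 1965
\cite{Ebey} and by Zariski in 1973 \cite{Zariski}. In 1980, Saito
\cite{Saito} showed that $\Der$ has a basis whose determinant is $f$,
whence $\mathfrak{s}(S)\leq\nu(S)/2$. Genzmer discovered that this bound
is nearly attained by generic curves, first for irreducible ones
\cite{GenIrr} and then in general \cite{Gen}. The result underlies the
computation of the number of moduli in \cite{GenSmooth,GenField}; for
non-generic curves, see \cite{GH}. We know of no proof for arbitrary
curves other than that of \cite{Gen}. The purpose of this article is to
give a simpler one.

Section 1 fixes the meaning of the word \emph{generic}. Along the way it
recovers the structure theorem of \cite{Gen}, with jets of
parametrizations in place of the semiring of values and its normal
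forms.

\begin{thm*}
The marked moduli space $\moduli$ is the quotient of a complex
constructible set by a connected solvable algebraic group.
\end{thm*}

Sections 2 and 3 prove the main theorem of \cite{Gen}.

\begin{thm*}
If $S$ belongs to a certain dense open subset of $\moduli$, then
\[
\mathfrak{s}(S)\geq
\begin{cases}
\left\lceil\nu(S)/2\right\rceil-1 & \text{if $S$ is of radial type,}\\
\left\lfloor\nu(S)/2\right\rfloor & \text{otherwise.}
\end{cases}
\]
\end{thm*}

The open set is explicit: it is the set where the Tjurina number is
locally constant. In particular, the bound holds for every curve whose
Tjurina number is minimal in its topological class.

The guiding idea comes from \cite{GenIrr,Gen}. A vector field tangent to
a generic curve must follow every equisingular deformation, and a
residue obstructs this when its multiplicity is small. In \cite{Gen},
the idea is carried out by constructing Saito bases in families,
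applying G\'omez-Mont's deformation theory of foliations \cite{GM},
computing \v{C}ech cohomology on the blown-up plane, and adding
auxiliary branches to $S$. None of these is needed here. In Section 2 we
move the Puiseux roots of $f$, and Cauchy's formula gives an inequality
involving the function
\[
\rho=2\operatorname{div}X-\frac{Xf}{f}.
\]
In Section 3 this inequality gives $\nu(X)\geq\nu(S)/2-1$ in a few
lines. The case of equality is then settled by Stokes' formula on a
resolution of the surface $w^2=f$.

\section{Moduli space and generic curves.}

\subsection{Jets of marked curves.}

We write $\OO=\CC\{x,y\}$, with maximal ideal $\mm$, and we denote the
branches of $S$ by $S^1,\dots,S^r$. A curve \emph{marked by $S$} is a
curve with numbered branches $C^1,\dots,C^r$ such that some
homeomorphism of $(\CC^2,0)$ sends each $S^i$ to $C^i$. Classically
(see \cite{Wall}), this is equivalent to either of the following
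conditions.
\begin{enumerate}
\item[(a)] The $C^i$ have the same characteristic exponents and the same
pairwise intersection multiplicities as the $S^i$.
\item[(b)] Under successive blowing-ups, the $C^i$ have the same
multiplicities as the $S^i$, and they separate from one another at the
same steps.
\end{enumerate}
The space $\moduli$ is the set of marked curves, up to analytic
automorphisms of $(\CC^2,0)$ that respect the numbering.

\begin{thm}\label{thm:moduli}
One has $\moduli=\mathcal{P}/\mathcal{G}$, where $\mathcal{P}$ is a
complex constructible set and $\mathcal{G}$ is a connected solvable
algebraic group acting on it.
\end{thm}

\begin{proof}
Let $\gamma=(\gamma_1,\dots,\gamma_r)$ parametrize the branches of a
marked curve. The image of $\gamma^*\colon\OO\to\CC\{t\}^r$ contains the
conductor $\prod_i t^{c_i}\CC\{t\}$, where
$c_i=\mu(S^i)+\sum_{j\neq i}(S^i\cdot S^j)$ and $\mu$ is the Milnor
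number. Multiplying by the square of a general linear form, we see that
$\gamma^*(\mm^2)$ contains $\prod_i t^{N}\CC\{t\}$, where
$N=\max_i(c_i+2\nu(S^i))$. So if a tuple of arcs $\gamma'$ has the same
$N$-jet as $\gamma$, then $\gamma'=(\mathrm{id}+\Psi)\circ\gamma$ for
some $\Psi$ with components in $\mm^2$. Thus $\gamma'$ parametrizes an
equivalent marked curve.

Every marked curve is equivalent to one whose first branch is tangent to
$y=0$. Let $\mathcal{P}$ be the set of $N$-jets of parametrizations of
such curves. Let $\mathcal{G}$ be the group of $N$-jets of tuples
$(\Phi,\psi_1,\dots,\psi_r)$, where the $\psi_i$ are automorphisms of
$(\CC,0)$ and $\Phi$ is an automorphism of $(\CC^2,0)$ whose linear part
preserves the line $y=0$. It acts by
$\gamma_i\mapsto\Phi\circ\gamma_i\circ\psi_i^{-1}$, and the first
paragraph shows that $\moduli=\mathcal{P}/\mathcal{G}$. The group
$\mathcal{G}$ is an extension, by a unipotent group, of the product of
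$(\CC^*)^r$ and the triangular subgroup of $\mathrm{GL}_2(\CC)$. Hence it
is connected and solvable.

Finally, regard jets as polynomial arcs. It is enough to check (b) up to
the step at which the $S^i$ become smooth and disjoint. Lifting an arc
through a blowing-up is a division of power series. So, once the orders
at the earlier steps are fixed, the coefficients of the lifted arcs are
rational functions of those of $\gamma$, with non-vanishing
denominators. Condition (b) and the condition on the tangent are
therefore finite Boolean combinations of polynomial equations, and
$\mathcal{P}$ is constructible.
\end{proof}

We give $\moduli$ the quotient topology.

\subsection{Generic curves.}

The Milnor number $\mu$ is constant on $\moduli$, and
$\mm^\mu\subset(f_x,f_y)$. Hence the Tjurina number
$\tau=\dim\OO/(f,f_x,f_y)$ is the corank of the linear map
\[
J_f\colon(\OO/\mm^\mu)^3\to\OO/\mm^\mu,\qquad
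(a,b,c)\mapsto af_x+bf_y-cf.
\]
Locally on $\mathcal{P}$, the curves have equations that depend
continuously on $\gamma$: take their Weierstrass polynomials. So $\tau$
is upper semicontinuous on $\moduli$.

\begin{defn}
A curve is \emph{generic} if $\tau$ is constant near it in $\moduli$.
\end{defn}

Generic curves form an open set. This set is dense, since on any
non-empty open set the points where $\tau$ is smallest are generic.

The next lemma is our only use of genericity. It is the first-order form
of the known fact that tangent vector fields extend along deformations
with constant $\tau$; see \cite[Proposition 4.9]{Pol}.

\begin{lem}\label{lem:lift}
Let $S$ be generic. Let $f_\epsilon=f+\epsilon g+\cdots$ be a holomorphic
family of reduced equations of marked curves, whose parametrizations
depend holomorphically on $\epsilon$. If $Xf=kf$, then
\[
Xg-kg\in(f,f_x,f_y).
\]
\end{lem}

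\begin{proof}
Bring the tangent of the first branch to $y=0$ by a linear map depending
continuously on $\epsilon$. The family then defines a continuous path in
$\moduli$, so $J_{f_\epsilon}$ has constant rank for small $\epsilon$.
Write $X=p\partial_x+q\partial_y$. The vector $s_0=(p,q,k)$ lies in
$\ker J_f$, so it extends to a holomorphic family
$s_\epsilon\in\ker J_{f_\epsilon}$. Differentiating
$J_{f_\epsilon}(s_\epsilon)=0$ at $\epsilon=0$ shows that
$J_g(s_0)=Xg-kg$ lies in the image of $J_f$. This is the claim, since
$\mm^\mu\subset(f_x,f_y)$.
\end{proof}

\begin{rem}
In \cite{Gen}, genericity means that a Saito basis extends along every
topologically trivial deformation. The conclusion of Lemma
\ref{lem:lift} then follows by differentiating
$X_\epsilon f_\epsilon=k_\epsilon f_\epsilon$. So what follows also
applies to every curve that is generic in that sense.
\end{rem}

\section{An inequality for tangent vector fields.}\label{sec:ineq}

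In this section $S$ is generic, and $(x,y)$ are linear coordinates such
that $x=0$ is not tangent to $S$. We fix $X=p\partial_x+q\partial_y$ with
$Xf=kf$, and we put
\[
\omega=p\,\dd y-q\,\dd x,\qquad \delta=p_x+q_y,\qquad \rho=2\delta-k.
\]
The form $\omega$ restricts to zero on $S$.

\subsection{Moving the roots.}

By Puiseux's theorem, for any sufficiently divisible $n$ we have
\[
x=t^n,\qquad f=u\prod_{j=1}^{\nu(S)}\bigl(y-y_j(t)\bigr),\qquad
y_j\in t^n\CC\{t\},
\]
where $u\in\OO$ is a unit. For a function $G(t,y)$, we write $G(y_j)$ for
$G(t,y_j(t))$. If $G$ is holomorphic at the origin, Cauchy's formula on a
small fixed circle gives
\begin{equation}\label{eq:cauchy}
\sum_j\frac{G}{f_y}(y_j)=\frac{1}{2\pi i}\oint\frac{G}{f}\,\dd y
\ \in\ \CC\{t\}.
\end{equation}

\begin{defn}
A \emph{displacement} is a tuple $h=(h_j)$ of elements of $t^n\CC\{t\}$
such that $y_j-y_l$ divides $h_j-h_l$ for all $j\neq l$.
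\end{defn}

This divisibility condition is the one that describes Lipschitz functions
on a plane curve, as in Pham and Teissier \cite{PT}. Displacements form a
$\CC\{t\}$-module.

\begin{prop}\label{prop:residue}
For every displacement $h$, the form
\[
\theta(h)=\sum_j h_j\,\frac{p\rho}{f_y}(y_j)\,\dd x
\]
is holomorphic at $t=0$.
\end{prop}

\begin{proof}
Since $\theta(t^ah)=t^a\theta(h)$ for $a\geq0$, it is enough to show that
$\theta(h)$ always has zero residue. An $n$-th root of unity $\zeta$
permutes the roots by $y_j(\zeta t)=y_{\zeta j}(t)$. It acts on
displacements by $(\zeta h)_{\zeta j}(t)=h_j(\zeta t)$, and
$\theta(\zeta h)$ is the pull-back of $\theta(h)$ by $t\mapsto\zeta t$.
These two forms have the same residue. After averaging, we may thus
assume that $h$ is invariant. Then
\[
f_\epsilon=u\prod_j(y-y_j-\epsilon h_j)=f+\epsilon g+\cdots
\]
is holomorphic in $(x,y,\epsilon)$. For small $\epsilon$, its roots are
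permuted in the same way as those of $f$, and their differences have the
same orders. These data determine the branches, their characteristic
exponents and their intersection multiplicities. By (a), Lemma
\ref{lem:lift} applies, and
\[
Xg-kg=af_x+bf_y+cf\qquad\text{with } a,b,c\in\OO.
\]

We now compute along the root $y_j$, a prime denoting $\dd/\dd x$ along
this root. There $X$ acts as $p\,\dd/\dd x$, and
\[
q=py_j',\qquad f_x=-y_j'f_y,\qquad g=-h_jf_y .
\]
Differentiating $Xf=kf$ with respect to $y$ gives
\[
p\,(f_y)'=(k+p_yy_j'-q_y)f_y=(k+p'-\delta)f_y .
\]
From this we get $Xg-kg=\bigl(\delta h_j-(ph_j)'\bigr)f_y$ and
$p\,(p/f_y)'=(\delta-k)\,p/f_y$. Since also $p(Xg-kg)=(bp-aq)f_y$, we
obtain
\begin{align*}
\frac{bp-aq}{f_y}&=\frac{p}{f_y}\bigl(\delta h_j-(ph_j)'\bigr),\\
\Bigl(\frac{p^2h_j}{f_y}\Bigr)'
&=\frac{p}{f_y}\bigl((ph_j)'+(\delta-k)h_j\bigr).
\end{align*}
The right-hand sides add up to $h_jp\rho/f_y$. Summing over $j$ and using
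(\ref{eq:cauchy}), we see that $\theta(h)$ is a holomorphic form plus the
differential of a meromorphic function of $t$. So it has no residue.
\end{proof}

\subsection{The inequality.}

By a \emph{chart} we mean a map
\[
(t,z)\mapsto(x,y)=\bigl(t^n,\ \phi(t)+t^mz\bigr),\qquad
m\geq n\geq1,\quad\phi\in t^n\CC\{t\}.
\]
We denote by $v$ the order along $t=0$ of a function of $(t,z)$. In a
chart, $\omega=P\,\dd t/t+Q\,\dd z$ with
\[
P=p\bigl(t\dot\phi+m(y-\phi)\bigr)-nt^nq,\qquad Q=t^mp,
\]
where a dot denotes $\dd/\dd t$. Note that $P$ and $Q$ are holomorphic
functions of $(t,y)$.

\begin{prop}\label{prop:ineq}
In every chart,
\begin{equation}\label{eq:ineq}
\min\bigl(v(P),v(Q)\bigr)+v(\rho)+m+n>v(f).
\end{equation}
\end{prop}

\begin{proof}
Replacing $t$ by a power of $t$ multiplies both sides by the same
positive integer. So we may assume that the roots $y_j$ are series in
$t$. Put $z_j=(y_j-\phi)/t^m$. Let $c\in\CC$ be different from all the
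finite values $z_j(0)$, and put
\[
\phi_c=\phi+ct^m,\qquad
e_j=\frac{1}{z_j-c}=\frac{t^m}{y_j-\phi_c},\qquad
\ell_j=\frac{t\dot z_j}{z_j-c}.
\]
Both $e_j$ and $\ell_j$ lie in $\CC\{t\}$, the latter because it is $t$
times a logarithmic derivative. Moreover,
\[
e_j-e_l=-(z_j-z_l)e_je_l,\qquad
\ell_j-\ell_l=t(\dot z_j-\dot z_l)e_j-(z_j-z_l)e_j\ell_l ,
\]
and both differences have order at least that of $z_j-z_l$. Since
$y_j-y_l=t^m(z_j-z_l)$, the tuples $(t^me_j)$ and $(-t^m\ell_j)$ are
displacements.

As $\omega$ restricts to zero on $S$, we have $P+Q\,t\dot z_j=0$ along
$y_j$. Hence, along this root,
\[
p\cdot t^me_j=Qe_j,\qquad p\cdot(-t^m\ell_j)=Pe_j .
\]
Proposition \ref{prop:residue}, applied to the two displacements, shows
that for $F=Q$ and for $F=P$,
\[
t^{m+n-1}\sum_j\frac{F\rho}{(y-\phi_c)f_y}(y_j)\ \in\ \CC\{t\}.
\]
On the other hand, Cauchy's formula (\ref{eq:cauchy}) with
$(y-\phi_c)f$ in place of $f$ gives
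\[
\sum_j\frac{F\rho}{(y-\phi_c)f_y}(y_j)+\frac{F\rho}{f}(\phi_c)
\ \in\ \CC\{t\}.
\]
So $t^{m+n-1}F\rho/f$ is holomorphic along the arc $z=c$. For general
$c$, its order on this arc is $m+n-1+v(F)+v(\rho)-v(f)$, which is
therefore non-negative.
\end{proof}

\section{The Saito number of a generic curve.}

\begin{thm}\label{thm:main}
Let $S$ be generic and let $X\in\Der$ be non-zero. Then
\[
\nu(X)\geq\frac{\nu(S)}{2}-1,
\]
and $X$ is dicritical if equality holds.
\end{thm}

This implies the second theorem of the introduction. Indeed, in every
case $\mathfrak{s}(S)\geq\lceil\nu(S)/2\rceil-1$. If $S$ is not of radial
type, some non-dicritical field has multiplicity $\mathfrak{s}(S)$. Then
$\mathfrak{s}(S)>\nu(S)/2-1$, that is,
$\mathfrak{s}(S)\geq\lfloor\nu(S)/2\rfloor$.

\subsection{The lower bound.}

Choose the linear form $x$ general enough that $x=0$ is not tangent to
$S$ and that $p=X(x)$ has multiplicity $\nu(X)$. In the chart
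$(x,y)=(t,tz)$, the order $v$ is the multiplicity and $Q=xp$. So
(\ref{eq:ineq}) gives
\begin{equation}\label{eq:first}
\nu(X)+\nu(\rho)+2\geq\nu(S).
\end{equation}
Replacing $X$ by $(1+x)X$ leaves $\nu(X)$ and $\nu(p)$ unchanged, and it
replaces $\rho$ by $(1+x)\rho+2p$. At least one of $\rho$ and
$(1+x)\rho+2p$ has multiplicity at most $\nu(p)=\nu(X)$. Hence
$2\nu(X)+2\geq\nu(S)$, which is the first assertion of Theorem
\ref{thm:main}.

\subsection{The case of equality.}

We need a weak form of an extension theorem of van Straten and Steenbrink
\cite[\S1]{vSS}, for which Stokes' formula suffices.

\begin{lem}\label{lem:stokes}
Let $Y$ be a resolution of a normal surface singularity, with exceptional
curve $E=\bigcup E_i$. Let $\alpha$ be a holomorphic $1$-form on
$Y\setminus E$ such that $\dd\alpha$ extends holomorphically to $Y$. Then
$\sigma^*\alpha$ has zero residue for every holomorphic arc $\sigma$ in
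$Y$ with $\sigma^{-1}(E)=\{0\}$.
\end{lem}

\begin{proof}
Let $\Delta$ be the $2$-chain obtained by restricting $\sigma$ to a small
closed disc. By Lefschetz duality, a class in $H_2(Y,Y\setminus E;\QQ)$
is determined by its intersection numbers with the $E_i$. The matrix
$(E_i\cdot E_j)$ is negative definite \cite{Mumford}, hence invertible.
So there is a rational combination $Z$ of the $E_i$ such that $\Delta+Z$
is zero in this group. In other words, $\Delta+Z$ differs by a boundary
in $Y$ from a chain $\Gamma$ in $Y\setminus E$. Then
$\partial\Gamma=\partial\Delta$, and
\[
\int_{\partial\Delta}\alpha=\int_\Gamma\dd\alpha
=\int_{\Delta+Z}\dd\alpha=0,
\]
because a holomorphic $2$-form on a surface is closed and vanishes on
complex curves.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Put $s=\nu(X)$ and assume that $\nu(S)=2s+2$. Since $f$ is reduced, the
surface $\Sigma=\{w^2=f\}$ has an isolated, hence normal, singularity.
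Let $Y$ be a resolution, with exceptional curve $E=\bigcup E_i$. Choose
the linear form $x$ general enough that $x=0$ is not tangent to $S$ and
that, along each $E_i$, no linear form in $x,y$ has smaller order than
$x$. With the notation of Section \ref{sec:ineq}, put
\[
\alpha=\frac{\omega}{w},\qquad\text{so that}\qquad
\dd\alpha=\frac{1}{w}\Bigl(\dd\omega-\frac{\dd f}{2f}\wedge\omega\Bigr)
=\frac{\rho}{2w}\,\dd x\wedge\dd y .
\]
The form $\alpha$ is holomorphic on $\Sigma\setminus\{0\}$. Indeed, in
local coordinates $(\xi,f)$ at a smooth point of $S$ we have
$\omega=a\,\dd f+bf\,\dd\xi$, and so $\alpha=2a\,\dd w+bw\,\dd\xi$.

We claim that $\dd\alpha$ has no pole along $E_i$. Near a general point
of $E_i$, there are coordinates $(t,\xi)$ in which $E_i=\{t=0\}$,
$x=t^n$ and $y=\sum_{l\geq n}a_l(\xi)t^l$. The $a_l$ are not all
constant, since $\dd x\wedge\dd y\neq0$. Let $a_m$ be the first
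non-constant one, and put $\phi=\sum_{l<m}a_lt^l$ and $z=(y-\phi)/t^m$.
Near a point where $a_m'\neq0$, the functions $(t,z)$ are coordinates on
$Y$, and in them the map $Y\to\CC^2$ is a chart. Write
\[
\alpha=A\,\frac{\dd t}{t}+B\,\dd z,\qquad
\dd\alpha=D\,\frac{\dd t}{t}\wedge\dd z .
\]
Then $A=P/w$, $B=Q/w$ and $D=nt^{m+n}\rho/(2w)$. As $v(f)=2v(w)$,
inequality (\ref{eq:ineq}) reads
\[
\min\bigl(v(A),v(B)\bigr)+v(D)>0 .
\]
But $D=t\,\partial_tB-\partial_zA$, so $v(D)\geq\min(v(A),v(B))$. Hence
$v(D)>0$, which proves the claim. Thus $\dd\alpha$ is holomorphic on $Y$.

Let $y=cx$ be a line that is not tangent to $S$. On it, $f$ is the
product of $x^{2s+2}$ and a unit. So the line lifts to $\Sigma$, with $w$
equal to $x^{s+1}$ times a unit, and then to an arc in $Y$. On this arc,
$\alpha=(cp-q)\,\dd x/w$. Its residue is a non-zero multiple of
$(cp_s-q_s)(1,c)$, where $p_s$ and $q_s$ are the homogeneous parts of
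degree $s$ of $p$ and $q$. By Lemma \ref{lem:stokes}, this residue is
zero. This holds for all but finitely many $c$, so $yp_s=xq_s$, and $X$
is dicritical.
\end{proof}

The following example shows why the case of equality requires charts
other than the first blowing-up.

\begin{example}
Take
\[
f=(y+x^2)^4-(y-x^2)^8,\qquad
X=(y+3x^2)\,\partial_x+(6xy+2x^3)\,\partial_y .
\]
Then $Xf=32xf$ and $\rho=-8x$. The field $X$ is not dicritical and
$\nu(X)=\nu(S)/2-1=1$, yet (\ref{eq:first}) holds. In the chart
$(x,y)=(t,-t^2+t^4z)$, however, $v(P)=8$, $v(Q)=6$, $v(\rho)=1$ and
$v(f)=16$. So (\ref{eq:ineq}) fails there, and $S$ is not generic.
\end{example}

\begin{rem}
In the arXiv version of \cite[\S3.1]{Gen}, the last part of the case of
equality is treated by adding two smooth branches $L_1=0$ and $L_2=0$ to
$S$. We were unable to verify one step of that argument. In its notation,
a combination of $Y_1$ and $Y_2$ is shown not to be divisible by $L_1L_2$
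when both coefficients are units. This is then used after a change of
basis, although $L_2Y_2-\phi_2Y_1=L_1L_2X_2$. The proof above does not
depend on that step.
\end{rem}

\end{document}
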